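\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,enumitem,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Oc}{\OPT_{\mathrm{conn}}}
\newcommand{\Oo}{\OPT_{\mathrm{open}}}
\newcommand{\conn}{\operatorname{conn}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Ball}{\operatorname{Ball}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
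\allowdisplaybreaks
\setlist{itemsep=3pt,topsep=5pt}

\title{The Sharp Competitive Ratio of Facility Location\\
under Batched Random Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We consider online metric facility location when
adversarial batches of clients arrive in uniformly random order.
Grandoni, Leonardi, and Russo (2026) found the optimal randomized
competitive ratio, up to a constant factor, in terms of the number
$n$ of clients and the number $B$ of batches. We determine the ratio
with its leading constant, and for every list of batch sizes
$s_1\ge\cdots\ge s_B$. For both uniform and nonuniform opening costs
it equals $(1+o(1))V$ as $V\to\infty$, where
\[
 V=\max\left\{\sum_{i=1}^m\Bigl(1-\frac{M_{i+1}}{M_i}\Bigr):
 \begin{array}{l}
 B\ge M_1\ge\cdots\ge M_m>M_{m+1}=0\text{ are integers},\\
 s_{M_i}\ge M_1\cdots M_{i-1}\text{ for all }i\le m
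 \end{array}\right\}.
\]
In particular, the optimal ratio is $(1+o(1))\sqrt{\ln s}$ for any
number of batches of size at most $s$. It is $(1+o(1))\ln B$ in terms
of $B$ alone, and $(1+o(1))\sqrt{\ln n}$ in terms of $n$ alone.
A single deterministic polynomial-time algorithm attains these bounds
without knowing $n$, $B$, or the sizes. The lower bound applies to
randomized algorithms that know the metric and all the sizes.
\end{abstract}

\section{Introduction}\label{sec:introduction}

In Meyerson's online facility location problem~\cite{Mey01}, clients
appear over time in a metric space. An algorithm may open a facility
at a site $y$ for a cost $f(y)$, and it connects each new client to an
open facility for a cost equal to their distance. No decision can be
undone. The opening costs are called \emph{uniform} when they are all
equal. With $n$ clients, the best competitive ratio is constant in
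random order~\cite{Mey01} and $\Theta(\log n/\log\log n)$ in
adversarial order~\cite{Fot08}.

Grandoni, Leonardi, and Russo~\cite{GLR26} recently studied the
problem in the \emph{batched random-order model} of Gupta, Kehne, and
Levin~\cite{GKL22}. Here the adversary groups the clients into $B$
batches, and only the order of the batches is random. The algorithm
sees a whole batch at once and has to serve it before seeing another.
They proved that, for both kinds of opening costs, the optimal
randomized ratio is
\begin{equation}\label{eq:glr}
 \Theta\!\left(\min\left\{\log(B+1),\sqrt{\log(n-B+2)}\right\}\right).
\end{equation}

This bound leaves three questions open. The first is which batch
sizes make the problem hard. If clients arrive in pairs,
\eqref{eq:glr} guarantees only $O(\sqrt{\log n})$, although splitting
the input into two random-order streams gives $O(1)$. For batches of
size $s$, such splitting gives $O(s)$, while \eqref{eq:glr} implies a
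lower bound of only $\Omega(\sqrt{\log s})$. The second question is
the leading constant, and whether it is larger for nonuniform costs.
The third is whether the algorithm needs randomness of its own: the
algorithms of~\cite{GLR26} shuffle each batch and then open facilities
at random. We answer all three.

\subsection{Our results and techniques}

All logarithms are natural unless a base is shown. The \emph{profile}
of an instance is the list $\mathbf s=(s_1\ge\cdots\ge s_B)$ of its
batch sizes. A \emph{chain} for $\mathbf s$ is a sequence of integers
$B\ge M_1\ge\cdots\ge M_m\ge1$ with $s_{M_i}\ge M_1\cdots M_{i-1}$
for every $i\le m$. Setting $M_{m+1}=0$, we define
\begin{equation}\label{eq:value}
 \val(M)=\sum_{i=1}^m\left(1-\frac{M_{i+1}}{M_i}\right),
 \qquad
 V=V(\mathbf s)=\max\{\val(M):M\text{ is a chain for }\mathbf s\}.
\end{equation}
Our main result is that $V$ is the optimal competitive ratio, up to
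terms of lower order.

\medskip
\noindent\textbf{Theorem (Summary of Theorems~\ref{thm:uniform},
\ref{thm:nonuniform}, and~\ref{thm:lower}).}
\emph{There is a deterministic polynomial-time algorithm, given no
information about the profile, whose competitive ratio on every
profile is at most}
\[
 V+O\bigl(\log^2(V+1)\bigr)\ \text{ for uniform costs},
 \qquad
 V+O\bigl(\sqrt V\bigr)\ \text{ for nonuniform costs}.
\]
\emph{For every profile, every randomized algorithm has ratio at least
$V-O(\log^2(V+1))$, even if the costs are uniform and the profile is
known.}
\medskip

We evaluate $V$ in Section~\ref{sec:evaluation} and obtain the ratios
below. The function $\Psi$ is defined in \eqref{eq:psi}, and $o(1)$
always refers to the limit in which the ratio grows.
\begin{center}
\begin{tabular}{@{}lll@{}}
\toprule
Instances & From~\cite{GLR26} & This paper\\
\midrule
batches of size at most $s$ & $\Omega(\sqrt{\log s})$, $O(\sqrt{\log n})$
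 & $(1+o(1))\sqrt{\log s}$\\
$B$ batches & $\Theta(\log B)$ & $(1+o(1))\log B$\\
$n$ clients & $\Theta(\sqrt{\log n})$ & $(1+o(1))\sqrt{\log n}$\\
$n$ clients in $B$ batches & \eqref{eq:glr}
 & $(1+o(1))\,\Psi(\log B,\log(n-B+1))$\\
\bottomrule
\end{tabular}
\end{center}
Thus the leading term is unaffected by randomization, by knowledge of
the profile, and by nonuniform costs. For uniform costs and $n$
clients, the ratio is $\sqrt{\log n}\pm O((\log\log n)^2)$. We do not
claim that the error terms are optimal, and their hidden constants are
large. Unlike the algorithms of~\cite{GLR26}, ours uses the whole
revealed batch and remembers earlier clients.

\paragraph{Uniform costs.} The upper bound has three parts.\medskip

\noindent $\rhd$ \textbf{The algorithm.}
In the spirit of Mettu and Plaxton~\cite{MP03}, each revealed client
gets a radius $r$ such that its ball of radius $r$ holds about
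$f/(\lambda r)$ revealed clients. If the client is much farther than
$r$ from every facility, we open one at a median of this ball. The
parameter $\lambda$ grows with the part of the profile seen so far.
A large $\lambda$ makes connection costs negligible
(Lemma~\ref{lem:connection}), so the task is to count openings.\medskip

\noindent $\rhd$ \textbf{From openings to descents.}
Openings far from all optimal centers are paid for by optimal
connection costs. Openings that separate two centers define a forest
on the centers, and so cost at most the optimal opening cost
(Lemma~\ref{lem:exceptional}). All other openings make fast progress.
Roughly, if one occurs when a fraction $t$ of the batches has arrived,
then the next one near the same center has at most $t$ times its
radius (Lemma~\ref{lem:regular}). We call such a sequence a
\emph{descent}.\medskip

\noindent $\rhd$ \textbf{Counting the steps of a descent.}
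The analysis in~\cite{GLR26} turns the algorithm's coins into keys and
counts record keys. We have no coins, but we can draw keys for the
analysis alone so that their running minimum tracks the radius. We
then cut the range of keys into intervals that typically hold at most
one step each. If about $M_i$ keys lie in the $i$th interval or below
it, that interval holds a record with probability about
$1-M_{i+1}/M_i$. The intervals are chosen so that the numbers $M_i$
nearly form a chain, which bounds the expected number of steps by
$V$ plus a small error (Lemma~\ref{lem:descent}).

\paragraph{Nonuniform costs.}
Rounding costs to powers of two would lose the leading constant.
We instead let an opening spend $1+\eps$ times the cost of the
cheapest nearby site. Whenever this budget is too small to make
progress toward an optimal center, the cheapest nearby site is more
expensive by a factor $1+\eps$ the next time. These failures therefore
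cost only $O(1/\eps)$ times the optimal opening cost
(Lemma~\ref{lem:underpriced}).

\paragraph{Matching lower bounds.}
As in~\cite{Fot08,GLR26}, clients lie along a hidden path in a tree.
If $M_i$ batches lie at level $i$ or deeper, then level $i$ appears
before all deeper levels with probability $1-M_{i+1}/M_i$. To keep the
offline cost small, the next level must have distances about $M_i$
times smaller, and hence batches about $M_i$ times larger. This
explains \eqref{eq:value}. To avoid losing a constant factor, we use
trees of large degree and run many copies side by side.

\subsection{Related work}

\paragraph{Metric facility location.}
Mettu and Plaxton~\cite{MP03} gave an offline constant-factor
approximation that scans sites by increasing radius and opens those
far from the current facilities. B\u{a}doiu et al.~\cite{BCIS05}
estimated these radii by counting the points in a ball. Our opening
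test applies these two ideas to the clients revealed so far.

\paragraph{Online metric facility location.}
Deterministic algorithms for adversarial order appear
in~\cite{ABUV04,Fot07,Fot08}. The algorithm of Fotakis~\cite{Fot08}
also collects past clients in a ball that is small compared with the
distance to the nearest facility, and opens where they concentrate.
His analysis bounds the number of scales at which optimal centers
separate, which is the role of our forest. For singleton batches and
uniform costs, Kaplan et al.~\cite{KNR23} obtained ratio $3$ by
rescaling Meyerson's opening probability; our $\lambda$ is a similar
rescaling. Huang and Jiang~\cite{HJ26} gave a deterministic ratio below
$2.42$, and Peng and Tang~\cite{PT26} gave a deterministic ratio of
$4.2674$ for nonuniform costs. Both of these algorithms are told $n$.
On singleton batches ours is constant competitive without knowing $n$,
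though with a far larger constant.

\paragraph{Algorithms in the random-order model.}
Batched random order was first considered for set cover~\cite{GKL22}.
Other partly random orders for facility location are studied
in~\cite{Lan18,KNR23}. The closest work to ours is~\cite{GLR26}. We
take from it the use of static keys and records, the trade-off between
records and multiplicative progress, and the idea of repeating shallow
batches in the lower bound.

\section{Preliminaries}\label{sec:prelim}

An instance consists of a metric $d$, sites with positive opening
costs, and $B$ nonempty batches, each a multiset of clients. We
generate the random order by giving the batches independent uniform
\emph{arrival times} $\tau_b\in(0,1)$. The algorithm observes only the
order, not the times.

\paragraph{Notation.}
Let $\Ball(x,r)$ be the closed ball of radius $r$ around $x$, and let
$d(x,F)$ be the distance from $x$ to a set $F$, which is infinite for
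$F=\varnothing$. We use $[x]_+=\max\{x,0\}$ and
$H_k=\sum_{i\le k}1/i$. Fix an optimal facility set $F^*$, whose
members we call \emph{centers}. We put $d_v^*=d(v,F^*)$,
$\Oc=\sum_vd_v^*$, and $\Oo=\sum_{c\in F^*}f(c)$, so that
$\OPT=\Oc+\Oo$. The competitive ratio on a class of instances is the
supremum of $\E[\ALG]/\OPT$. Our upper bounds never use the optimality
of $F^*$; they hold against any fixed feasible solution.

\paragraph{Clients and facility sites.}
We treat two settings together. In the first, the sites form a finite
set known in advance with their costs, and clients need not lie at
sites. In the second, costs are uniform and every client location is a
site. There the algorithm opens only at revealed clients and needs no
advance knowledge of the metric.

\paragraph{Chains and their values.}
We call $1-M_{i+1}/M_i$ the \emph{term} of the entry $M_i$. It is at
most $\sum_{M_{i+1}<k\le M_i}1/k$, and so for every integer $N\ge1$,
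\begin{equation}\label{eq:harmonic}
 \sum_{i:\,M_i\le N}\left(1-\frac{M_{i+1}}{M_i}\right)
 \le H_N\le1+\log N.
\end{equation}
A chain with one entry shows that $V\ge1$. The \emph{index} $\kappa$
of a profile is the least integer $k\ge1$ such that fewer than $2^k$
batches have size at least $2^{k^2}$. It is easy to compute, and it
cannot decrease when batches are added.

\begin{observation}[Index]\label{obs:index}
For every profile, $\kappa/2\le V\le2\kappa$.
\end{observation}
\begin{proof}
Let $h=\kappa-1$. At least $2^h$ batches have size at least
$2^{h^2}\ge2^{h(h+1)/2}$, so $(2^h,2^{h-1},\ldots,1)$ is a chain. Its
value is $h/2+1$. Conversely, an entry $M_i\ge2^\kappa$ of a chain
satisfies $2^{\kappa(i-1)}\le s_{M_i}<2^{\kappa^2}$, so there are at
most $\kappa$ such entries. The others contribute at most
$H_{2^\kappa-1}\le\kappa$.
\end{proof}

\begin{observation}[Rounding]\label{obs:rounding}
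Let $\nu_1\ge\cdots\ge\nu_m\ge1$ be real, and let $M$ be obtained by
rounding all of them down, or all of them up. Then
$\sum_{i<m}(1-\nu_{i+1}/\nu_i)\le\val(M)+4$.
\end{observation}
\begin{proof}
With $\eta_i=\nu_i-M_i\in[-1,1]$, we have
\[
 \sum_{i<m}\left(\frac{\nu_i-\nu_{i+1}}{\nu_i}
                 -\frac{M_i-M_{i+1}}{M_i}\right)
 =\sum_{i<m}(\nu_i-\nu_{i+1})\left(\frac1{\nu_i}-\frac1{M_i}\right)
  +\sum_{i<m}\frac{\eta_i-\eta_{i+1}}{M_i}.
\]
Since $M_i\ge\nu_i/2$, the first sum on the right is at most
$\int_1^\infty2x^{-2}\,dx=2$. The second is at most $2$ by summation
by parts, because $1/M_i$ is nondecreasing and at most $1$.
\end{proof}

Both of our bounds lead to chains with a perturbed constraint. For
$\theta>0$, a \emph{$\theta$-chain} is defined like a chain, but with
the requirement $s_{M_i}\ge\prod_{\ell<i}(\theta M_\ell)$. Let
$V_\theta$ be the largest value of a $\theta$-chain. The maximum
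exists because the value depends only on the set of distinct entries.
Clearly $V_\theta\le V\le V_{1/\theta}$ for $\theta\ge1$.

\begin{lemma}[Perturbed chains]\label{lem:slack}
If $\theta\ge3V$, then $V_{1/\theta}-V_\theta=O(\log^2\theta)$.
\end{lemma}
\begin{proof}
Take a $(1/\theta)$-chain $M$ of value $W=V_{1/\theta}$. We delete
some entries to obtain a $\theta$-chain. Deletions cannot decrease the
term of a surviving entry.

Let $\pi_i=\min\{1,2\log\theta/\log M_i\}$, with $\pi_i=1$ if $M_i=1$,
and let $\Pi_i=\pi_1+\cdots+\pi_i$. Draw $U$ uniformly from $(0,1)$,
and delete entry $i$ if $(\Pi_{i-1},\Pi_i]$ meets $U+\mathbb Z$. This
has probability $\pi_i$, and at least $\Pi_i-1$ of the first $i$
entries are deleted. Then delete also the first survivor, if there is
one. Now at least $\Pi_i$ of the first $i$ entries are deleted, for
every $i$.

Suppose entry $i$ survives. Then $\pi_\ell\le\pi_i<1$ for all
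$\ell<i$. Since $\log M_\ell$ is nonnegative and nonincreasing,
summation by parts gives
\[
 \sum_{\ell<i,\ \ell\text{ deleted}}\log M_\ell
 \ge\sum_{\ell<i}\pi_\ell\log M_\ell=2(i-1)\log\theta.
\]
Hence $s_{M_i}\ge\theta^{-(i-1)}\prod_{\ell<i}M_\ell
\ge\prod_{\ell<i,\ \ell\text{ survives}}(\theta M_\ell)$, so the
survivors form a (possibly empty) $\theta$-chain.

An entry with $\pi_i>p$ has $\log M_i<2\log\theta/p$. By
\eqref{eq:harmonic}, the expected sum of the deleted terms is at most
\[
 1+\int_0^1\min\left\{W,\,1+\frac{2\log\theta}{p}\right\}dp
 \le3+2\log\theta\log W.
\]
Thus $W-V_\theta\le3+2\log\theta\log W$. Using $V_\theta\le V$ and
$\log W\le\sqrt W$, we get $W=O(V+\log^2\theta)=O(\theta)$. Therefore
$\log W=O(\log\theta)$, and the lemma follows.
\end{proof}

\section{Uniform opening costs}\label{sec:uniform}

We bound the connection cost by the opening cost, group most openings
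into descents, and bound the length of a descent. One algorithm serves
both cost models, so the lemmas of this section are proved for
arbitrary positive costs. Uniformity is needed only in the concluding
proof.

\begin{theorem}[Uniform opening costs]\label{thm:uniform}
For uniform costs, there is a deterministic polynomial-time algorithm,
given no information about the profile, with
\[
 \E[\ALG]\le\bigl(V+O(\log^2(V+1))\bigr)\OPT.
\]
\end{theorem}

\subsection{The algorithm and its openings}\label{subsec:algorithm}

The algorithm has parameters $\lambda\ge1$ and $\eps\in(0,1]$, which
may change from one batch to the next. Let $P$ be the multiset of
revealed clients, including the current batch, and let $F$ be the set
of open facilities. For $v\in P$, define
\begin{align*}
 \phi(v,r)&=\min\{f(y):y\text{ is a site in }\Ball(v,7r)\},\\
 r(v)&=\min\{r>0:\lambda r\,|P\cap\Ball(v,r)|\ge\phi(v,r)\},
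\end{align*}
where $\min\varnothing=\infty$. The \emph{radius} $r(v)$ exists and is
positive, since both sides of its defining inequality are
right-continuous and $\phi$ is bounded away from zero. It can be found
by sorting distances from $v$. When a batch arrives, the algorithm
proceeds as follows, breaking ties by any fixed rule.
\begin{enumerate}
\item Compute all radii, and scan the clients of $P$ in order of
nondecreasing radius.
\item If the scanned client $v$ has $d(v,F)>1000\,r(v)$, put
$S=P\cap\Ball(v,r(v))$ and choose $u\in S$ minimizing
$\sum_{x\in S}d(u,x)$. Among the sites of cost at most
$(1+\eps)\phi(v,r(v))$, open one nearest to $u$.
\item After the scan, connect each new client to a nearest open
facility.
\end{enumerate}
If costs are uniform and clients are sites, then $\phi\equiv f$ and
step~2 opens at $u$.

A batch belongs to \emph{phase} $j\ge1$ if the index of the batches
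revealed so far, itself included, lies in $[2^{j-1},2^j)$. Unless
stated otherwise, the parameters in phase $j$ are
\begin{equation}\label{eq:parameters}
 \lambda_j=2^j/j,\qquad \eps_j=2^{-j/2}.
\end{equation}
Note that $\lambda_j$ is nondecreasing in $j$.

An \emph{opening} $e$ is an execution of step~2 in which the test
succeeds. We denote its scanned client, radius, set $S$, opened site,
and arrival time by $v_e$, $r_e$, $S_e$, $z_e$, and $t_e$. Its
\emph{price} is $\phi_e=\phi(v_e,r_e)$. The site defining the price is
within $8r_e$ of $u$, and $u$ is within $r_e$ of $v_e$. Hence
\begin{equation}\label{eq:opening}
 d(v_e,z_e)\le9r_e,\qquad
 \phi_e\le\lambda r_e|S_e|,\qquad
 f(z_e)\le(1+\eps)\phi_e.
\end{equation}
In particular,
\begin{equation}\label{eq:invariant}
 d(v,F)\le1000\,r(v)\quad\text{once $v$ has been scanned.}
\end{equation}
We also note that, for every site $y$ and every $\rho>0$,
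\begin{equation}\label{eq:dense}
 \lambda\rho\,|P\cap\Ball(y,\rho)|\ge f(y)
 \quad\Longrightarrow\quad
 r(v)\le2\rho\ \text{ for all }v\in P\cap\Ball(y,\rho).
\end{equation}
Indeed, $\Ball(v,2\rho)\supseteq\Ball(y,\rho)$ and
$\phi(v,2\rho)\le f(y)$. Finally, we call $A_e=\Ball(v_e,7r_e)$ the
\emph{region} of $e$, and put $A_e^+=\Ball(v_e,8r_e)$.

\begin{lemma}[Nested regions]\label{lem:nested}
The following hold in every execution.
\begin{enumerate}[label=(\alph*)]
\item If $e'$ occurs after $e$ and $x\in A_{e'}^+$, then
$992\,r_{e'}<d(x,z_e)$. If also $x\in A_e$, then $r_{e'}<r_e/62$.
\item If the regions of a set of openings have a connected
intersection graph, then they all lie in $A_e^+$, where $e$ is the
earliest opening of the set.
\end{enumerate}
\end{lemma}
\begin{proof}
The test in step~2 gives
$1000\,r_{e'}<d(v_{e'},z_e)\le8r_{e'}+d(x,z_e)$. If $x\in A_e$, then
$d(x,z_e)\le16r_e$ by \eqref{eq:opening}. This proves~(a).

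For (b), use induction on the number of openings and remove $e$. The
regions of each remaining component lie in $A_{e'}^+$ for some later
opening $e'$, and one of them meets $A_e$. By~(a), $r_{e'}<r_e/62$.
These regions are therefore within $7r_e+16r_{e'}\le8r_e$ of $v_e$.
\end{proof}

\subsection{Reducing connection cost to opening cost}

\begin{lemma}[Connection cost]\label{lem:connection}
Let $T$ be a set of clients served with the same value of $\lambda$,
and let $F_T$ be the set of facilities open when the last of them is
served. In every execution, the connection cost of $T$ is at most
\[
 O(1)\sum_{v\in T}d_v^*
 +O\!\left(\frac1\lambda\right)
  \Bigl(\sum_{z\in F_T}f(z)+\Oo\Bigr).
\]
\end{lemma}
\begin{proof}
After any scan, a site $y$ with $D=d(y,F)>0$ satisfies
\begin{equation}\label{eq:sparse}
 |P\cap\Ball(y,D/3000)|\le\frac{3000f(y)}{\lambda D}.
\end{equation}
Otherwise \eqref{eq:dense} and \eqref{eq:invariant}, with
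$\rho=D/3000$, would give $D\le2001\rho<D$.

List $F_T$ in order of opening, followed by the centers outside $F_T$.
Let $\delta_z$ be the distance from a listed site $z$ to the sites
before it. For $v\in T$, let $F_v$ be the prefix of the list that is
open when $v$ is served, and let $D_v=d(v,F_v)$. We say that $v$
\emph{charges} a listed site $z\notin F_v$ if $d(v,z)\le D_v/7000$.

Starting from $F_v$, add the listed sites one by one and follow the
distance from $v$ to the current prefix, capped at $D_v/7000$. It
starts at $D_v/7000$ and ends at most $d_v^*$. It decreases only at
sites $z$ charged by $v$, and then by at most $\delta_z$. Hence
\begin{equation}\label{eq:charges}
 \frac{D_v}{7000}\le d_v^*+\sum_{z\text{ charged by }v}\delta_z.
\end{equation}

Now fix $z$ with $0<\delta_z<\infty$. A client $v$ charging $z$ has
$d(z,F_v)\ge\delta_z$ and $d(z,F_v)\ge6999\,d(v,z)$. For an integer
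$i\ge0$, consider the clients charging $z$ with
$d(z,F_v)\in[2^i\delta_z,2^{i+1}\delta_z)$. When the last of them is
served, $D=d(z,F)\ge2^i\delta_z$, and all of them lie within
$2^{i+1}\delta_z/6999\le D/3000$ of $z$. By \eqref{eq:sparse}, they
number at most $3000f(z)/(\lambda2^i\delta_z)$. Summing over $i$, the
total charge to $z$ is at most $6000f(z)/\lambda$. The lemma follows by
summing \eqref{eq:charges} over $T$.
\end{proof}

\subsection{Reducing openings to descents}\label{subsec:types}

Order the centers arbitrarily. Assign each client $v$ to the first
center within distance $2d_v^*$ of it. The \emph{cluster} $C$ of a
center $c$ consists of the clients assigned to $c$, and
$\conn(S)=\sum_{v\in S}d(c,v)$ for $S\subseteq C$. Thus
$\sum_C\conn(C)\le2\,\Oc$.

An opening $e$ is \emph{remote} if $d(v_e,F^*)>2r_e$. Otherwise, its
\emph{owner} $c$ is the first center in $A_e$, and we write
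$D_e=d(c,z_e)$. By the definition of the price, every center in $A_e$
costs at least $\phi_e$. An opening that is not remote is called
\begin{itemize}
\item \emph{splitting}, if some center $c'\in A_e$ has
$d(c,c')>D_e/48$;
\item \emph{underpriced}, if it is not splitting and every site in
$\Ball(c,D_e/2)$ costs more than $(1+\eps)\phi_e$, for the current
value of $\eps$;
\item \emph{regular}, otherwise.
\end{itemize}
Underpriced openings cannot occur with uniform costs, and we leave
them to Section~\ref{sec:nonuniform}. From now on, $\bar\lambda$ is a
fixed upper bound on the values of $\lambda$ used in any execution.

\begin{lemma}[Remote and splitting openings]\label{lem:exceptional}
In every execution, the remote openings have total price at most
$2\bar\lambda\,\Oc$, and the splitting openings have total price at
most $\Oo$.
\end{lemma}
\begin{proof}
By \eqref{eq:opening}, a remote opening $e$ is paid for by charging
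$\bar\lambda r_e$ to each $x\in S_e$. Every such client has
$d_x^*>r_e$. By Lemma~\ref{lem:nested}(a), the radii of the openings
that charge $x$ decrease by a factor of at least $62$ each time. Its
total charge is thus at most $2\bar\lambda d_x^*$.

For each splitting opening, draw an edge between its owner $c$ and a
center $c'$ as in the definition. We claim that this multigraph is a
forest. Suppose it has a cycle, and let $e$ be the earliest opening on
the cycle, with edge $\{c,c'\}$. The other edges form a path from $c$
to $c'$, and the regions of consecutive edges share a center. By
Lemma~\ref{lem:nested}(b), both $c$ and $c'$ lie in $A_{e'}^+$ for
some opening $e'$ later than $e$. Part~(a) gives
$d(c,c')\le16r_{e'}<D_e/62$, contrary to the choice of $c'$.

Root each tree and charge every edge to its child endpoint. Each
center is charged at most once, and by at most its own cost.
\end{proof}

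We next describe the regular openings of a fixed center $c$ with
cluster $C$. Scale distances and costs so that $f(c)=1$. For each
batch $b$, define
\[
 g_b(r)=\sum_{v\in b}[r-d(c,v)]_+,
 \qquad
 w_b=\frac{\conn(C\cap b)}{1+\conn(C)}.
\]
The first sum includes all clients of $b$, not only those in $C$. Let
$w(t)=\sum_{b:\,\tau_b\le t}w_b\le1$. Let $R(t)$ be the unique $r$
with $\sum_{b:\,\tau_b\le t}g_b(r)=1$, and set $R(t)=\infty$ before
the first arrival. This is the Mettu--Plaxton radius of $c$ at time
$t$, and it is nonincreasing in $t$.

\begin{definition}[Descent]
For $\Lambda\ge2$, a \emph{$\Lambda$-descent} of length $K$ is a
sequence of \emph{steps} $(t_i,r_i)\in(0,1]\times(0,\infty)$,
$1\le i\le K$, such that
\begin{align}
 R(t_i)/\Lambda&\le r_i\le\Lambda R(t_i)&&\text{for }i\le K,
 \label{eq:track}\\
 r_{i+1}\le r_i/2
 \quad\text{and}\quad
 r_{i+1}&\le\Lambda\,w(t_i)\min\{1,r_i\}&&\text{for }i<K.
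 \label{eq:progress}
\end{align}
\end{definition}

\begin{lemma}[Regular openings]\label{lem:regular}
Let $0<p<1$. The pairs $(t_e,r_e)$ of the regular openings owned by $c$
with $\phi_e>p$, in order of occurrence, form a $\Lambda$-descent for
$\Lambda=9\bar\lambda(1+\conn(C))/p$.
\end{lemma}
\begin{proof}
Fix such an opening $e$ and write $R=R(t_e)$. By \eqref{eq:opening},
\begin{equation}\label{eq:size}
 1/|S_e|\le\min\{1,\bar\lambda r_e/p\}.
\end{equation}
As $S_e\subseteq\Ball(c,8r_e)$, we have
$R\le8r_e+1/|S_e|\le9\bar\lambda r_e/p$. In the other direction,
$R\,|P\cap\Ball(c,R)|\ge1$, so \eqref{eq:dense} gives a client $v$
with $d(c,v)\le R$ and $r(v)\le2R$. If $r_e>2R$, then $v$ is scanned
before $v_e$. Just before $e$, \eqref{eq:invariant} then gives
\[
 1000\,r_e<d(v_e,F)\le7r_e+R+2000R.
\]
In either case $r_e\le3R$. This proves \eqref{eq:track}.

For \eqref{eq:progress}, let $a$ be the average distance from $S_e$ to
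$c$. The average distance between two independent uniform members of
$S_e$ is at most $2a$. The client $u$ of step~2 thus has average
distance at most $2a$ to $S_e$, and so $d(c,u)\le3a$. Since $e$ is
regular, some site $y\in\Ball(c,D_e/2)$ is within the budget of
step~2. Therefore
\[
 D_e\le d(c,u)+d(u,y)\le2d(c,u)+D_e/2\le6a+D_e/2,
\]
that is, $D_e\le12a$.

Consider a client $x\in S_e\setminus C$. Since $e$ is not remote,
$d_x^*\le3r_e$, so all centers within $2d_x^*$ of $x$ lie in $A_e$.
The center $c$ is not among them, for it is the first center in $A_e$
and $x\notin C$. Hence $d_x^*<d(x,c)/2$. The center nearest to $x$
lies in $A_e$, and so within $D_e/48$ of $c$, because $e$ is not
splitting. It follows that $d(x,c)\le d(x,c)/2+D_e/48$, or
$d(x,c)\le D_e/24$. Consequently,
\[
 D_e\le12a\le\frac{D_e}2+\frac{12\conn(C\cap S_e)}{|S_e|}.
\]
For any later opening $e'$ owned by $c$, Lemma~\ref{lem:nested}(a)
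with $x=c$ now gives $r_{e'}<r_e/62$ and
\[
 r_{e'}<\frac{D_e}{992}\le\frac{\conn(C\cap S_e)}{|S_e|}
 \le\frac{(1+\conn(C))\,w(t_e)}{|S_e|}
 \le\Lambda\,w(t_e)\min\{1,r_e\},
\]
where the last step uses \eqref{eq:size}.
\end{proof}

\subsection{Bounding the length of a descent}\label{subsec:descent}

So far the arrival order could have been arbitrary. Its randomness is
used in the next lemma, which is the source of the leading constant.

\begin{lemma}[Descent bound]\label{lem:descent}
If a $\Lambda$-descent is chosen as a function of the arrival times,
then its length satisfies $\E[K]\le V+O(\log^2(\Lambda V))$.
\end{lemma}

A descent remains one when $\Lambda$ grows. By
Observation~\ref{obs:index}, we may thus assume $\Lambda\ge4\kappa^4$
and prove that $\E[K]\le V+O(\log^2\Lambda)$. Put
\[
 p_b(r)=\min\{1,g_b(r)\},\qquad G(r)=\sum_bp_b(r).
\]
These functions are continuous and nondecreasing, and they do not
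depend on the arrival times. Each $g_b$ is convex and vanishes at
zero, so
\begin{equation}\label{eq:convex}
 g_b(\alpha r)\le\alpha g_b(r)\ \text{ for }0\le\alpha\le1;
 \qquad\text{moreover, } g_b(r)\le|b|\,r.
\end{equation}

We first show that $w(t)$ is unlikely ever to be much larger than $t$,
and that $t$ is unlikely ever to be much larger than $1/G(R(t)/2)$.
With $\sup\varnothing=0$, define
\[
 X=\sup_{0<t\le1}\frac{w(t)}t,
 \qquad
 Y=\sup\{t\,G(R(t)/2):0<t\le1,\ R(t)\le1\}.
\]

\begin{claim}[Arrival times]\label{cl:times}
For every $x>0$, $\Prb(X>x)\le1/x$ and $\Prb(Y>x)\le40\kappa^2/x$.
\end{claim}
\begin{proof}
As $t$ decreases from $1$, the process $w(t)/t$ is a nonnegative
martingale starting at $w(1)\le1$. The first bound is Doob's maximal
inequality.

For the second, assume $x\ge8$. Call a fixed radius $r$ \emph{late} if
$t=x/(2G(r))$ is at most $1$ and $R(t)>r$. In that case
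$\sum_{b:\,\tau_b\le t}p_b(r)<1$. This sum has mean $x/2$ and variance
at most $x/2$, so Chebyshev's inequality gives
$\Prb(r\text{ is late})\le8/x$.

If $G(r)\ge2^{\kappa+1}$, we get another bound by restricting the sum
to batches of size below $2^{\kappa^2}$. Fewer than $2^\kappa$ batches
are omitted, so the restricted sum has mean $\mu\ge x/4\ge2$. By
\eqref{eq:convex}, its variance is at most $2^{\kappa^2}r\mu$. Hence
$\Prb(r\text{ is late})\le16\cdot2^{\kappa^2}r/x$.

Now suppose $Y>x$, and choose $t$ with $R(t)\le1$ and
$tG(R(t)/2)>x$. Then $G(R(t)/2)>1$. As $R$ is nonincreasing, every
$r<R(t)$ with $G(r)\ge G(R(t)/2)/2$ is late. If
$G(R(t)/2)<2^{\kappa+1}$, this applies to the least $r$ with
$G(r)=2^i$, for some $i\in\{0,\ldots,\kappa\}$. Otherwise, it applies
to the radius $r=2^{-i}\in[R(t)/2,R(t))$ with integer $i\ge1$, and
this radius has $G(r)\ge2^{\kappa+1}$. A union bound over these two
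fixed families of radii gives
\[
 \Prb(Y>x)\le\frac{8(\kappa+1)}x+\frac{8\kappa^2}x
 +\sum_{i>\kappa^2}\frac{16\cdot2^{\kappa^2-i}}x
 \le\frac{40\kappa^2}x.\qedhere
\]
\end{proof}

Next, give the batches independent \emph{keys} $Q_b$ with
$\Prb(Q_b\le r)=p_b(r)$. The keys are independent of the arrival
times, and they are distinct almost surely. Let
$Z(t)=\min_{b:\,\tau_b\le t}Q_b$. We \emph{retain} step $i$ if
\[
 i\ge2+2\log_2\Lambda
 \qquad\text{and}\qquad
 R(t_i)/\Lambda\le Z(t_i)\le\Lambda R(t_i).
\]
Let $K'$ count the retained steps. The \emph{position} of a retained
step is $x_i=Z(t_i)/\Lambda^2$. We also define
\[
 \psi(x)=\frac{\Lambda^7x}{G(x)},
 \qquad
 \Delta=\Bigl\lceil\log_2\max\{1,XY/\Lambda^2\}\Bigr\rceil.
\]

\begin{claim}[Retained steps]\label{cl:retained}
We have $(1-2/\Lambda)\E[K]\le\E[K']+O(\log\Lambda)$. Every retained
step satisfies $x_i\le1$ and
\begin{equation}\label{eq:position}
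 x_i\le r_i\le\Lambda^4x_i.
\end{equation}
If $i<j$ are retained and $G(x_i)>0$, then
\begin{equation}\label{eq:jump}
 x_j\le2^{\Delta+i+1-j}\,\psi(x_i).
\end{equation}
\end{claim}
\begin{proof}
Condition on the arrival times, which fixes the descent. For $t=t_i$
and $R=R(t)$, \eqref{eq:convex} gives
\[
 \Prb(Z(t)\le R/\Lambda)\le\sum_{b:\,\tau_b\le t}g_b(R/\Lambda)
 \le\frac1\Lambda,
 \qquad
 \Prb(Z(t)>\Lambda R)=\prod_{b:\,\tau_b\le t}[1-g_b(\Lambda R)]_+
 \le e^{-\Lambda}.
\]
Apart from the first $O(\log\Lambda)$ steps, each step is thus
retained with probability at least $1-2/\Lambda$.

Inequality \eqref{eq:position} follows from \eqref{eq:track} and the
definition of a retained step. By \eqref{eq:progress},
$r_2\le\Lambda$ and the radii halve at each step. A retained step
therefore has $r_i\le1/\Lambda$, and so $R(t_i)\le1$. Also
$x_i\le R(t_i)/\Lambda\le R(t_i)/2$, which gives $x_i\le1$ and
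$t_iG(x_i)\le Y$. Hence
\[
 r_{i+1}\le\Lambda Xt_ir_i\le\frac{\Lambda^5XYx_i}{G(x_i)}
 \le2^\Delta\psi(x_i).
\]
Since $x_j\le r_j\le2^{i+1-j}r_{i+1}$, we obtain \eqref{eq:jump}.
\end{proof}

We now cut the range of positions into intervals that $\psi$ crosses
in one move. If $G(1)\le\Lambda^{10}$, put $a_*=1$. Otherwise, choose
$a_*\in(0,1)$ with $G(a_*)=\Lambda^{10}$. Set $a_0=1$. As long as
$a_{k-1}>a_*$, define
\[
 a_k=\min\{a\in[a_*,a_{k-1}]:\psi(x)\le a
          \text{ for all }x\in[a,a_{k-1}]\}.
\]
On $[a_*,1]$ the function $\psi$ is then continuous and
$\psi(x)\le x/\Lambda^3$, so the minimum exists. If $a_k>a_*$,
continuity and minimality give a point $y_k\in[a_k,a_{k-1}]$ with
\begin{equation}\label{eq:witness}
 a_k=\psi(y_k)=\frac{\Lambda^7y_k}{G(y_k)}\le\frac{y_k}{\Lambda^3}.
\end{equation}
The construction therefore ends, with $a_m=a_*$ for some $m\ge0$. The
intervals $I_k=(a_{k+1},a_k]$, $0\le k<m$, are deterministic. We say
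that $I_k$ is \emph{visited} if $Z(t)/\Lambda^2\in I_k$ for some $t$,
and let $N$ count the visited intervals.

\begin{claim}[Visited intervals]\label{cl:visited}
We have $\E[N]\le V+O(\log^2\Lambda)$ and
$\sqrt{\E[N^2]}=O(V+\log^2\Lambda)$.
\end{claim}
\begin{proof}
The first and last intervals contribute at most $2$, so assume
$m\ge3$. Put $G_k=G(\Lambda^2a_k)\ge\Lambda^{10}$ and
\[
 q_k=\frac{G_k-G_{k+1}}{G_k-2},\qquad q=\sum_{k=1}^{m-2}q_k.
\]
The interval $I_k$ is visited exactly when some batch $b$ with
$Q_b/\Lambda^2\in I_k$ precedes all other batches with key at most
$\Lambda^2a_k$. Given $\tau_b=\tau$, the probability that none of
those batches arrives earlier is
$\prod_{b'\ne b}(1-\tau p_{b'}(\Lambda^2a_k))\le e^{-\tau(G_k-2)}$.
Since $\sum_b\Prb(Q_b/\Lambda^2\in I_k)=G_k-G_{k+1}$, integrating
over $\tau$ shows that $I_k$ is visited with probability at most
$q_k$.

Visits to two different intervals $I_k$ and $I_\ell$ are caused by two
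different batches. Conditioning on both of their arrival times, we
find that the probability of both visits is at most
\[
 (G_k-G_{k+1})(G_\ell-G_{\ell+1})
 \int_0^\infty\!\!\int_0^\infty
 e^{-\max\{\tau(G_k-2),\,\tau'(G_\ell-2)\}}\,d\tau\,d\tau'
 =2q_kq_\ell.
\]
Thus $\E[N]\le q+2$ and $\sqrt{\E[N^2]}\le2+\sqrt{q+2q^2}$.

It remains to bound $q$, which we do by extracting a perturbed chain
from the intervals. For $1\le k<m$, let $\nu_k=G_k-\Lambda^9\ge1$ and
$M_k=\lceil\nu_k\rceil$. These numbers are nonincreasing in $k$. By
\eqref{eq:witness}, $\Lambda^2a_k\le y_k$, and so
$M_k\le G_k\le G(y_k)$. By \eqref{eq:convex}, the batches with
$g_b(y_k)<1$ contribute at most
\[
 \frac{\Lambda^2a_k}{y_k}\,G(y_k)=\Lambda^9
\]
to $G_k$. Hence at least $M_k$ batches have $g_b(y_k)\ge1$, and each
of them has at least $1/y_k$ clients. It follows that
\[
 s_{M_k}\ge\frac1{y_k}\ge\frac1{a_{k-1}}
 =\prod_{\ell=1}^{k-1}\frac{a_{\ell-1}}{a_\ell}
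 \ge\prod_{\ell=1}^{k-1}\frac{y_\ell}{a_\ell}
 =\prod_{\ell=1}^{k-1}\frac{G(y_\ell)}{\Lambda^7}
 \ge\prod_{\ell=1}^{k-1}\frac{M_\ell}{\Lambda^7}.
\]
So $(M_1,\ldots,M_{m-1})$ is a $(1/\theta)$-chain for
$\theta=\Lambda^7\ge3V$. Since $q_k\le1-\nu_{k+1}/\nu_k$,
Observation~\ref{obs:rounding} and Lemma~\ref{lem:slack} give
$q\le V_{1/\theta}+4\le V+O(\log^2\Lambda)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:descent}]
We count the retained steps in three groups, by position.\medskip

\noindent\emph{(1) Positions above $a_*$.}
If retained steps $i<j$ both have positions in $I_k$, then
\eqref{eq:jump} gives $a_{k+1}<x_j\le2^{\Delta+i+1-j}a_{k+1}$, and so
$j-i\le\Delta$. This group therefore has at most $N(1+\Delta)$ steps.
For integers $h\ge1$, Claim~\ref{cl:times} gives
\[
 \Prb(\Delta\ge h)=\Prb(XY>2^{h-1}\Lambda^2)
 \le\frac{41\kappa^2}{2^{(h-1)/2}\Lambda}.
\]
Hence $\E[\Delta^2]=O(\kappa^2/\Lambda)=O(1/\kappa^2)$. By
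Cauchy--Schwarz, Claim~\ref{cl:visited}, and $V\le2\kappa$,
\[
 \E[N(1+\Delta)]\le\E[N]+\sqrt{\E[N^2]\,\E[\Delta^2]}
 \le V+O(\log^2\Lambda).
\]

\noindent\emph{(2) Positions in $(a_*/\Lambda^2,a_*]$.}
By \eqref{eq:position}, the radii of these steps lie within a factor
$\Lambda^6$ of each other. As radii halve, there are $O(\log\Lambda)$
such steps.\medskip

\noindent\emph{(3) Positions at most $a_*/\Lambda^2$.}
Here $Z(t_i)\le a_*$. Let $N_0$ count the keys that are at most
$a_*$, so that $\E[N_0]=G(a_*)\le\Lambda^{10}$. Given the keys, these
batches arrive in uniformly random order, and their running minimum
takes $H_{N_0}$ values in expectation. By Jensen's inequality,
$\E[H_{N_0}]\le1+\log(1+\Lambda^{10})$. By \eqref{eq:position} and
halving, each value is shared by $O(\log\Lambda)$ retained steps. The
expected size of this group is thus $O(\log^2\Lambda)$.\medskip

Together, $\E[K']\le V+O(\log^2\Lambda)$. Since $\Lambda\ge4$ and
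$V/\Lambda\le1$, Claim~\ref{cl:retained} gives the same bound for
$\E[K]$.
\end{proof}

\subsection{Summing over centers and phases}

\begin{proposition}[Total price]\label{prop:price}
Let the parameters be chosen by any deterministic online rule with
$1\le\lambda\le\bar\lambda$. The openings that are not underpriced
have expected total price at most
\[
 \bigl(V+O(\log^2(2\bar\lambda V))\bigr)\Oo+O(\bar\lambda)\,\Oc.
\]
\end{proposition}
\begin{proof}
Fix a center $c$ with cluster $C$, and scale so that $f(c)=1$. Let
$K(p)$ count its regular openings of price above $p$. All their prices
are at most $1$, so their total price is $\int_0^1K(p)\,dp$. By
Lemmas~\ref{lem:regular} and~\ref{lem:descent}, its expectation is at
most
\[
 V+O(1)\int_0^1\log^2\frac{9\bar\lambda V(1+\conn(C))}p\,dp
 \le V+O(\log^2(2\bar\lambda V))+O(\conn(C)).
\]
Here we used $\int_0^1\log^2(1/p)\,dp=2$ and $\log^2(1+x)\le x$. Undo
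the scaling, sum over the centers, and add
Lemma~\ref{lem:exceptional}.
\end{proof}

We now use the parameters \eqref{eq:parameters}. The last phase $J$
depends only on the profile, and $2^J=\Theta(V)$ by
Observation~\ref{obs:index}. Let $\Phi_j$ be the total price of the
openings in phases $1,\ldots,j$ that are not underpriced.

\begin{corollary}\label{cor:phases}
We have $\E[\Phi_J]\le(V+O(\log^2(V+1)))\OPT$, and
$\E[\Phi_j]=O(2^j)\OPT$ for every $j\le J$.
\end{corollary}
\begin{proof}
For the first bound, apply Proposition~\ref{prop:price} with
$\bar\lambda=\lambda_J$. The coefficient of $\Oc$ is
$O(V/\log(V+1))$, which is at most $V+O(1)$.

For the second, condition on the set $\mathcal B$ of batches in phases
$1,\ldots,j$. Its index is below $2^j$. Since the index is monotone,
the conditioning says exactly that the batches of $\mathcal B$ come
first and that the next batch, if any, raises the index to at least
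$2^j$. This event is unchanged by permuting $\mathcal B$, so
$\mathcal B$ still arrives in uniformly random order. Apply
Proposition~\ref{prop:price} to the instance $\mathcal B$, with the
same set $F^*$ and with $\bar\lambda=\lambda_j$. Its profile has value
at most $2^{j+1}$, which proves the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
With uniform costs, every opening costs exactly its price. None is
underpriced, because its owner is within the budget. The opening cost
of phases $1,\ldots,j$ is therefore $\Phi_j$. Applying
Lemma~\ref{lem:connection} to each phase bounds the expected
connection cost by
\begin{equation}\label{eq:connection-total}
 O(1)\,\Oc+\sum_{j=1}^JO\!\left(\frac j{2^j}\right)O(2^j)\,\OPT
 =O(J^2)\,\OPT=O(\log^2(V+1))\,\OPT.
\end{equation}
Adding $\E[\Phi_J]$ proves the theorem.
\end{proof}

\section{Nonuniform opening costs}\label{sec:nonuniform}

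With arbitrary costs, two losses remain to be bounded: some openings
are underpriced, and an opening may cost more than its price.

\begin{theorem}[Nonuniform opening costs]\label{thm:nonuniform}
For arbitrary positive opening costs, the algorithm of
Section~\ref{subsec:algorithm} satisfies
\[
 \E[\ALG]\le\bigl(V+O(\sqrt V)\bigr)\OPT.
\]
With the fixed parameters $\lambda=\eps=1$, it instead satisfies
$\E[\ALG]\le O(1)\,\Oc+O(V)\,\Oo$.
\end{theorem}

The second guarantee gives up the leading constant but keeps a
constant coefficient on $\Oc$, as the bounds of~\cite{GLR26} do.

\subsection{Bounding the underpriced openings}

\begin{lemma}[Underpriced openings]\label{lem:underpriced}
Let $\eta>0$. In every execution, the underpriced openings made while
$\eps\ge\eta$ have total price at most $(1+1/\eta)\,\Oo$.
\end{lemma}
\begin{proof}
Let $e$ be such an opening with owner $c$, and let $e'$ be a later
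opening with the same owner. Both $c$ and the site defining
$\phi_{e'}$ lie in $A_{e'}$. By Lemma~\ref{lem:nested}(a), their
distance is at most $14r_{e'}<D_e/2$. Since $e$ is underpriced, we
conclude that $\phi_{e'}>(1+\eta)\phi_e$. The prices of the openings in
question that are owned by $c$ thus grow geometrically, and none
exceeds $f(c)$. They sum to at most $(1+1/\eta)f(c)$.
\end{proof}

\subsection{Summing the costs}

\begin{proof}[Proof of Theorem~\ref{thm:nonuniform}]
Let $\widehat\Phi_j$ be the total price of all openings in phases
$1,\ldots,j$. By Lemma~\ref{lem:underpriced},
$\widehat\Phi_j\le\Phi_j+(1+2^{j/2})\,\Oo$.
Corollary~\ref{cor:phases} therefore gives
\[
 \E[\widehat\Phi_J]\le\bigl(V+O(\sqrt V)\bigr)\OPT,
 \qquad
 \E[\widehat\Phi_j]=O(2^j)\,\OPT.
\]
An opening in phase $j$ costs at most $1+\eps_j$ times its price, so
the expected opening cost is at most
\[
 \E[\widehat\Phi_J]+\sum_{j=1}^J2^{-j/2}\,\E[\widehat\Phi_j]
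 \le\bigl(V+O(\sqrt V)\bigr)\OPT.
\]
The facilities opened in phases $1,\ldots,j$ cost at most
$2\widehat\Phi_j$. Hence \eqref{eq:connection-total} still bounds the
expected connection cost, and the first assertion follows.

For $\lambda=\eps=1$, Proposition~\ref{prop:price} and
Lemma~\ref{lem:underpriced} bound the expected total price by
$O(1)\,\Oc+O(V)\,\Oo$. The opening cost is at most twice the total
price. Applying Lemma~\ref{lem:connection} to all clients at once
proves the second assertion.
\end{proof}

\section{Lower bounds}\label{sec:lower}

We turn a chain into a hard instance with exactly the prescribed batch
sizes. The construction refines the trees of~\cite{Fot08,GLR26}. A
large degree makes it useless to guess the hidden path. Clients that
are not needed are placed at the root, and many parallel trees share
the cost of the extra facility that serves them.

\begin{lemma}[A hard instance from a chain]\label{lem:hard}
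Fix a profile $\mathbf s$ and an integer $\theta\ge2$. There is a
finite tree metric with unit opening costs at all vertices, and a
distribution over instances on it with profile $\mathbf s$, such that
$\OPT\le\theta+1+2V$ always holds and every algorithm has
\[
 \E[\ALG]\ge\frac{\theta\,(V_\theta-1)}{1+1/\theta}.
\]
\end{lemma}
\begin{proof}
Take a $\theta$-chain $(M_1,\ldots,M_m)$ of value $V_\theta$. If
$m=1$, a single point suffices, so assume $m\ge2$. For $2\le i\le m$,
put $n_i=\prod_{\ell=2}^{i-1}(\theta M_\ell)$. Then
$\theta n_i\le s_{M_i}$.

Take $\theta$ complete $(m\theta)$-ary trees with levels
$1,\ldots,m$, and identify their roots, which form level $1$. An edge
entering level $i$ has length $1/n_i$. In each tree, choose a uniform
root-to-leaf path, independently of the others. Number the batches so
that batch $k$ has size $s_k$. If $M_{i+1}<k\le M_i$ with $i\ge2$,
then batch $k$ has $n_i$ clients at the level-$i$ vertex of each of
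the $\theta$ paths. These fit in the batch, as
$\theta n_i\le s_{M_i}\le s_k$. All remaining clients of all batches
lie at the root.

Open the root and the $\theta$ chosen leaves. For $2\le i<m$, a path
vertex at level $i$ is within $2/n_{i+1}=2/(\theta M_in_i)$ of its
leaf. Hence
\[
 \OPT\le1+\theta+\sum_{i=2}^{m-1}(M_i-M_{i+1})\,\theta n_i\,
        \frac2{\theta M_in_i}\le1+\theta+2V.
\]

Call level $i\ge2$ a \emph{record} if the first of the batches
$1,\ldots,M_i$ to arrive has number above $M_{i+1}$. This has
probability $1-M_{i+1}/M_i$, so the expected number of records is at
least $V_\theta-1$.

Fix the arrival order and the algorithm's random choices, and consider
the batch that makes level $i$ a record. The earlier batches depend
only on path vertices at levels less than $i$. Given those vertices,
the level-$i$ vertex of each path is uniform among $m\theta$
candidates, and all candidates have disjoint subtrees. If $F$ is the
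current facility set, then in expectation at most $|F|/(m\theta)$ of
the $\theta$ revealed subtrees already contain a facility. For each of
the others, the algorithm either opens a facility inside it now or
connects $n_i$ clients across an edge of length $1/n_i$. Either way it
pays at least $1$.

Different records occur at different batches, so no cost is counted
twice. There are fewer than $m$ records, and $|F|\le\ALG$ at all
times. Taking expectations gives
\[
 \E[\ALG]\ge\theta\,(V_\theta-1)-m\,\frac{\E[\ALG]}{m\theta},
\]
which rearranges to the stated bound.
\end{proof}

\begin{theorem}[Lower bound for every profile]\label{thm:lower}
For every profile, every randomized algorithm has competitive ratio at
least $V-O(\log^2(V+1))$ on the instances with that profile. This is
true for uniform costs, and even if the metric and the profile are
known in advance.
\end{theorem}
\begin{proof}
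Apply Lemma~\ref{lem:hard} with $\theta=\lceil3V^2\rceil$. For any
algorithm, some fixed choice of paths has
\[
 \frac{\E[\ALG]}{\OPT}
 \ge\frac{V_\theta-1}{(1+1/\theta)(1+(1+2V)/\theta)}
 \ge V_\theta-O(1).
\]
By Lemma~\ref{lem:slack}, $V_\theta\ge V-O(\log^2(V+1))$.
\end{proof}

\section{Evaluating the ratio}\label{sec:evaluation}

It remains to maximize $V$ when only the number of batches and a size
budget are prescribed. The function $\gamma(p)=1-p+p\log p$ is convex
and decreases from $1$ to $0$ on $[0,1]$. Let $\chi$ be its inverse,
extended by $\chi(z)=0$ for $z\ge1$. Then $\chi$ is convex and
nonincreasing, and $\int_0^\infty\chi=\int_0^1\gamma=1/4$. For
$\beta,\sigma\ge0$, define
\begin{equation}\label{eq:psi}
 \Psi(\beta,\sigma)
 =\inf_{\mu>0}\left\{\mu\sigma+\int_0^\beta\chi(\mu x)\,dx\right\}.
\end{equation}

\begin{observation}[The two extremes]\label{obs:psi}
We have $\Psi(\beta,\sigma)\le\min\{\beta,\sqrt\sigma\}$. For
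$\sigma>0$, we also have
$\Psi(\beta,\sigma)\ge\beta\,\chi(\beta^2/\sigma)$, and
$\Psi(\beta,\sigma)=\sqrt\sigma$ whenever $\beta\ge2\sqrt\sigma$.
\end{observation}
\begin{proof}
The integral in \eqref{eq:psi} is at most $\min\{\beta,1/(4\mu)\}$,
which gives the upper bound. If $\mu\ge\beta/\sigma$, then
$\mu\sigma\ge\beta$; otherwise, the integral is at least
$\beta\chi(\beta^2/\sigma)$. Finally, the expression in braces is
convex in $\mu$ and equals $\mu\sigma+1/(4\mu)$ for $\mu\ge1/\beta$.
If $\beta>2\sqrt\sigma$, it thus has a local, and hence global,
minimum of $\sqrt\sigma$ at $\mu=1/(2\sqrt\sigma)$. The boundary case
follows because $\Psi$ is $1$-Lipschitz in $\beta$.
\end{proof}

\begin{proposition}[The worst profile]\label{prop:worst}
Let $B,s\ge1$ be integers and $\Psi=\Psi(\log B,\log s)$. Every
profile of $B$ batches of size at most $s$ has $V\le\Psi+1$. Some
profile of $B$ batches with exactly $B+s-1$ clients, and hence with
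sizes at most $s$, has $V\ge\Psi-7$.
\end{proposition}
\begin{proof}
Write $\beta=\log B$ and $\sigma=\log s$. The tangents to the concave
function $1-e^{-u}$ give $1-e^{-u}\le\gamma(p)+pu$ for $p\in[0,1]$.
Hence $1-e^{-u}\le z+u\chi(z)$ for all $u,z\ge0$. Given a chain, put
$x_i=\log M_i\in[0,\beta]$. For $i<m$ and $\mu>0$, taking
$u=x_i-x_{i+1}$ and $z=\mu x_i$ yields
\[
 1-\frac{M_{i+1}}{M_i}\le\mu x_i+\int_{x_{i+1}}^{x_i}\chi(\mu x)\,dx.
\]
The last constraint of the chain gives $\sum_{i<m}x_i\le\sigma$.
Summing over $i<m$ and adding the last term, which is $1$, proves
$V\le\Psi+1$.

For the second assertion we may assume $\Psi>7$, so that
$\beta,\sigma>0$. Choose $\mu>0$ such that $p_0=\chi(\mu\beta)$
satisfies
\[
 \frac1{\mu^2}\int_{p_0}^1\gamma(p)\,dp=\sigma.
\]
Such a $\mu$ exists by continuity. Indeed, the left side tends to $0$
as $\mu\to\infty$, and it is of order $\mu^{-1/2}$ as $\mu\to0$,
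because $\gamma(p)\sim(1-p)^2/2$ near $p=1$. Substituting
$\mu x=\gamma(p)$ in \eqref{eq:psi} and using $\gamma'(p)=\log p$, we
obtain
\[
 \Psi\le\frac1\mu\int_{p_0}^1\bigl(\gamma(p)-p\log p\bigr)dp
 =\frac1\mu\int_{p_0}^1(1-p)\,dp\le\sum_{i=0}^m(1-p_i),
\]
where $p_i=p_0+i\mu$ and $m=\lfloor(1-p_0)/\mu\rfloor$. In particular,
$m\ge3$.

For $1\le i\le m$, let $\nu_i=\exp(\gamma(p_i)/\mu)$ and
$M_i=\lfloor\nu_i\rfloor$. Since $\gamma$ is decreasing and
$\gamma(p_0)\le\mu\beta$, we have $B\ge\nu_1\ge\cdots\ge\nu_m\ge1$ and
\[
 \sum_{i=1}^m\log\nu_i\le\frac1{\mu^2}\int_{p_0}^1\gamma(p)\,dp=\sigma,
 \qquad
 \frac{\nu_{i+1}}{\nu_i}
 =\exp\left(\frac1\mu\int_{p_i}^{p_{i+1}}\log p\,dp\right)\le p_{i+1}.
\]
Take $M_1$ batches of size $M_2\cdots M_m$ and $B-M_1$ singletons.
This uses at most $s+B-1$ clients, and we add any remaining ones to
the first batch. The sequence $(M_2,\ldots,M_m)$ is a chain for this
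profile. By Observation~\ref{obs:rounding}, its value is at least
$\sum_{i=3}^m(1-p_i)-4\ge\Psi-7$.
\end{proof}

With $n$ clients in $B$ batches, every batch has size at most $n-B+1$.
Proposition~\ref{prop:worst} and Theorems~\ref{thm:uniform},
\ref{thm:nonuniform}, and~\ref{thm:lower} thus give the sharp form of
\eqref{eq:glr}.

\begin{corollary}\label{cor:sharp}
Let $\Psi=\Psi(\log B,\log(n-B+1))$. For $n$ clients in $B$ batches,
the optimal deterministic and randomized competitive ratios are both
\[
 \Psi\pm O\bigl(\log^2(\Psi+2)\bigr)\ \text{ for uniform costs},
 \qquad
 \Psi\pm O\bigl(\sqrt{\Psi+1}\bigr)\ \text{ for nonuniform costs}.
\]
The same holds for $B$ batches of size at most $s$, with
$\Psi=\Psi(\log B,\log s)$.
\end{corollary}

By Observation~\ref{obs:psi}, the last quantity is at most
$\min\{\log B,\sqrt{\log s}\}$. It equals $\sqrt{\log s}$ once
$B\ge e^{2\sqrt{\log s}}$, and it tends to $\log B$ as $s\to\infty$.
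For $n$ clients, the choice $B=\lceil n/2\rceil$ gives
$\Psi=\sqrt{\log n}-o(1)$. This proves all the ratios listed in the
introduction.

\end{document}
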